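# A short proof of the quantum greedy basis theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee, Li, Rupel and Zelevinsky proved that every coefficient-free rank 2 quantum cluster algebra has a greedy basis. Its elements are defined by two recurrences, and the main difficulty is that both must hold along a common line. We show that they do by conjugating a single monomial with a suitable power series. This leads to a short, self-contained proof of the whole theorem for all exchange exponents. The quantum Laurent phenomenon is not assumed.

## 1. The theorem

Fix integers $b,c\ge1$. Put $R=\mathbb Z[v^{\pm1}]$ and $[x]_+=\max(x,0)$. Let $\mathcal F$ be the skew field of fractions of the quantum torus over $R$ with generators $X_1^{\pm1},X_2^{\pm1}$ and relation $X_2X_1=v^2X_1X_2$. The quantum cluster algebra $\mathcal A=\mathcal A_v(b,c)$ is the $R$-subalgebra of $\mathcal F$ generated by the elements $X_n$, $n\in\mathbb Z$, defined by
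$$X_{n+1}X_{n-1}=v^dX_n^d+1,\qquad d=b\ \ (n\text{ odd}),\quad d=c\ \ (n\text{ even}).$$

As usual, induction gives $X_{n+1}X_n=v^2X_nX_{n+1}$ and $X_{n-1}X_{n+1}=v^{-d}X_n^d+1$. Each *cluster* $(X_n,X_{n+1})$ generates a quantum torus $\mathcal T_n$ with skew field of fractions $\mathcal F$ and $R$-basis
$$X_n^{(i,j)}=v^{ij}X_n^iX_{n+1}^j,\qquad (i,j)\in\mathbb Z^2.$$
So any cluster can serve as the initial one, with $b$ and $c$ interchanged when $n$ is even. We abbreviate $X^{(i,j)}=X_1^{(i,j)}$.

The *cluster monomials* are the $X_n^{(i,j)}$ with $i,j\ge0$. The *bar involution* sends $v$ to $v^{-1}$ and fixes every $X^{(i,j)}$. A nonzero element of $\mathcal A$ is *universally positive* if its coefficients in every $\mathcal T_n$ lie in $\mathbb Z_{\ge0}[v^{\pm1}]$. It is then *indecomposable* if it is not a sum of two universally positive elements. Finally, for $n\in\mathbb Z$ and $k\ge0$, put
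$${n\brack k}_w=\prod_{r=1}^k\frac{w^{n+1-r}-w^{-(n+1-r)}}{w^r-w^{-r}}\in\mathbb Z[w^{\pm1}].$$

**Theorem** (Lee–Li–Rupel–Zelevinsky [9, Theorems 7 and 9], [10]). *For each $a=(a_1,a_2)\in\mathbb Z^2$ there is a unique element*
$$X[a]=\sum_{p,q\ge0}e(p,q)\,X^{(bp-a_1,\;cq-a_2)}\in\mathcal A$$
*with $e(p,q)\in R$ and $e(0,0)=1$ such that, for $(p,q)\ne(0,0)$,*
$$e(p,q)=\begin{cases}\displaystyle\sum_{k=1}^p(-1)^{k-1}e(p-k,q){[a_2-cq]_++k-1\brack k}_{v^b}&\text{if }ca_1q\le ba_2p,\\[3mm]\displaystyle\sum_{k=1}^q(-1)^{k-1}e(p,q-k){[a_1-bp]_++k-1\brack k}_{v^c}&\text{if }ca_1q\ge ba_2p.\end{cases}\tag{1}$$
*Moreover:*

- **(a)** *The $X[a]$ form an $R$-basis of $\mathcal A$.*
- **(b)** *Its elements are bar-invariant, and it is independent of the initial cluster.*
- **(c)** *It contains all cluster monomials.*
- **(d)** *If $X[a]$ is universally positive, then it is indecomposable.*
- **(e)** *At $v=1$ the basis specializes to the commutative greedy basis.*

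### Previous work

Lee, Li and Zelevinsky [8] constructed the commutative greedy basis by counting compatible pairs in Dyck paths. Cheung et al. [3] identified it with the theta basis using broken lines. The quantum coefficients $e(p,q)$ need not be positive [9], so they cannot in general be obtained by weighting compatible pairs with powers of $v$.

The quantum theorem was announced in [9] and proved in [10], which to my knowledge is still the only complete proof. It uses the strong quantum Laurent phenomenon of [2] and a characterization by support regions of six types. It introduces upper and lower quasi-greedy elements, one for each way of breaking the tie in (1), studies them under a dihedral group, and then proves that they coincide.

Davison and Mandel [4] developed quantum theta bases through scattering diagrams. Using their construction, Tang [11] recently proved that $X[a]$ is universally positive when $b\mid c$ or $c\mid b$. That paper takes the existence and characterization of $X[a]$ from [10].

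### What is new

The contribution here is the proof.

- The agreement of the two branches of (1) follows from one short lemma about arbitrary power series (Lemma 2). That lemma trades the overdetermined recursion (1) for an underdetermined one.
- Independence of the cluster comes from reflecting one triangle (Proposition 7).
- The proof of the Theorem makes no distinction between real and imaginary roots, or between finite, affine and wild type.

Beyond the setup above, the only fact quoted is the $q$-binomial theorem. We use no Dyck paths or scattering diagrams, no result on the commutative greedy basis, and no Laurent phenomenon.

Several ideas are borrowed, and are proved here in the form needed. Reading (1) as the vanishing of coefficients in adjacent clusters, and deducing (d) from this, comes from [8]. Breaking the tie in (1) comes from [10]. Mutation as conjugation by a quantum dilogarithm is due to Fock and Goncharov [5]. Lemma 2 rests on a two-factor version of the slope-ordered factorization of Kontsevich and Soibelman [7], which underlies theta functions [6]. The computation of $X_{-1}$ in Section 4 follows [1, 2].

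## 2. Three expansions

For $(i,j)\in\mathbb Z^2$ put
$$H^{(i,j)}=\begin{cases}X^{(i,j)}&j\ge0,\\X_0^{(-j,i)}&j\le0,\end{cases}\qquad G^{(i,j)}=\begin{cases}X^{(i,j)}&i\ge0,\\X_2^{(j,-i)}&i\le0.\end{cases}$$
We first work in the ring $\mathcal U=\mathcal T_0\cap\mathcal T_1\cap\mathcal T_2$. Section 4 shows that $\mathcal U=\mathcal A$.

**Lemma 1.** *The $H^m$, $m\in\mathbb Z^2$, form an $R$-basis of $\mathcal T_0\cap\mathcal T_1$. Each coefficient of an element in this basis is one of its coefficients in $\mathcal T_0$ or $\mathcal T_1$. The same holds for the $G^m$ and the pair $\mathcal T_1,\mathcal T_2$.*

*Proof.* In the graded ring $\bigoplus_j\mathbb Q(v,X_1)X_2^j\subset\mathcal F$, the element $X_0=X_2^{-1}(v^bX_1^b+1)$ is a unit of degree $-1$. So $\mathcal T_0$ and $\mathcal T_1$ are graded subrings, with degree $j$ parts $R[X_1^{\pm1}]X_0^{-j}$ and $R[X_1^{\pm1}]X_2^j$. Since $X_0\in\mathcal T_1$ and $X_2\in\mathcal T_0$, the first part lies in the second when $j\le0$, and the second lies in the first when $j\ge0$. This proves the claims for $H^m$. For $G^m$, grade by powers of $X_1$ instead. ∎

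Order $\mathbb Z^2$ componentwise. Let $\widehat{\mathcal T}\supset\mathcal T_1$ be the ring of formal series $\sum y_mX^m$ with $y_m\in\mathbb Q(v)$ and support bounded below. Its multiplication is
$$X^{(i,j)}X^{(k,l)}=v^{jk-il}X^{(i+k,j+l)}.\tag{2}$$
*Row $j$* and *column $i$* of a series are its parts with exponents $(\ast,j)$ and $(i,\ast)$. Put $\Lambda=b\mathbb Z_{\ge0}\times c\mathbb Z_{\ge0}$. A series is *pointed at $a$* if it is supported in $-a+\Lambda$ and $y_{-a}=1$. The series pointed at $0$ form a group, with inverses given by geometric series.

Define $\psi_w(t)\in1+t\,\mathbb Q(w)[[t]]$ by $\psi_w(wt)=(1+t)\psi_w(w^{-1}t)$, which determines its coefficients recursively. For $n\in\mathbb Z$,
$$P_{n,w}(t):=\frac{\psi_w(w^nt)}{\psi_w(w^{-n}t)}=\sum_{k\ge0}{n\brack k}_wt^k.$$
Indeed, for $n\ge0$ the quotient telescopes to $\prod_{r=1}^n(1+w^{n+1-2r}t)$, and the $q$-binomial theorem expands this product and its reciprocal. Put
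$$\Phi=\psi_{v^b}(X_1^b),\qquad\Psi=\psi_{v^c}(X_2^c)^{-1}.$$

Let $t$ be the shift $X^{(i,j)}\mapsto X^{(i+b,j)}$. By (2), left and right multiplication by $X_1^b$ act on row $j$ as $v^{-bj}t$ and $v^{bj}t$. So conjugation by $\Phi$ acts there as $P_{-j,v^b}(t)$. Likewise, left and right multiplication by $X_2^c$ act on column $i$ as $v^{ci}$ and $v^{-ci}$ times the shift by $(0,c)$. Thus
$$\Phi X^{(i,j)}\Phi^{-1}=\sum_{k\ge0}{-j\brack k}_{v^b}X^{(i+bk,j)},\qquad\Psi X^{(i,j)}\Psi^{-1}=\sum_{k\ge0}{-i\brack k}_{v^c}X^{(i,j+ck)}.$$

In particular, conjugation by $\Phi$ fixes $X_1$ and sends $X_2^{-1}$ to $X_0$, while conjugation by $\Psi$ fixes $X_2$ and sends $X_1^{-1}$ to $X_3$. Hence
$$H^{(i,j)}=\Phi X^{(i,j)}\Phi^{-1}\quad(j\le0),\qquad G^{(i,j)}=\Psi X^{(i,j)}\Psi^{-1}\quad(i\le0),\tag{3}$$
and for all $(i,j)$,
$$H^{(i,j)}=\sum_{k=0}^{[-j]_+}{[-j]_+\brack k}_{v^b}X^{(i+bk,j)},\qquad G^{(i,j)}=\sum_{k=0}^{[-i]_+}{[-i]_+\brack k}_{v^c}X^{(i,j+ck)}.\tag{4}$$

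These relations are unitriangular. So every $Y\in\widehat{\mathcal T}$ has three unique expansions with support bounded below,
$$Y=\sum y_mX^m=\sum h_mH^m=\sum g_mG^m,$$
and pointedness can be read from any of them. We write $h_m(Y)$ and so on when the series needs naming. Since $P_{-n,w}=P_{n,w}^{-1}$,
$$h_{ij}=\sum_{k\ge0}{-[-j]_+\brack k}_{v^b}y_{i-bk,j},\qquad g_{ij}=\sum_{k\ge0}{-[-i]_+\brack k}_{v^c}y_{i,j-ck}.\tag{5}$$

Given $a$, define the linear form
$$\ell(i,j)=a_1j-a_2i.$$
Then $\ell(bp-a_1,cq-a_2)=ca_1q-ba_2p$. Also ${-n\brack k}_w=(-1)^k{n+k-1\brack k}_w$. So, for a series pointed at $a$, the two branches of (1) say exactly that for all $m\ne-a$,
$$\textbf{(H)}\quad h_m=0\ \text{ if }\ell(m)\le0,\qquad\qquad\textbf{(G)}\quad g_m=0\ \text{ if }\ell(m)\ge0.$$

## 3. Existence

The following lemma is the key step. It uses only that $\Phi$ and $\Psi$ are pointed at $0$.

**Lemma 2.** *Let $a\ne0$. There is a series $\Theta$, pointed at $a$, such that*
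$$\Phi^{-1}\Theta\Phi=X^{-a}+(\text{terms with }\ell>0),\qquad\Psi^{-1}\Theta\Psi=X^{-a}+(\text{terms with }\ell<0).$$

*Proof.* We construct $W=\sum_{m\in\Lambda}w_mX^m$ with $w_0=1$ by induction on $m$. In both $\Phi^{-1}W$ and $\Psi^{-1}W$, the coefficient of $X^m$ is $w_m$ plus a linear combination of the $w_{m'}$ with $m'<m$. If $\ell(m)<0$, choose $w_m$ to make this coefficient vanish in $\Phi^{-1}W$. If $\ell(m)>0$, make it vanish in $\Psi^{-1}W$. If $\ell(m)=0$ and $m\neq0$, choose $w_m$ arbitrarily. Put
$$\Theta=WX^{-a}W^{-1}.$$

The series supported in $\ell\ge0$ form a ring containing $X^{-a}$, $A=\Phi^{-1}W$ and $A^{-1}$. Deleting the terms with $\ell>0$ is a homomorphism from this ring to the ring of series supported on the line $\ell=0$. The latter ring is commutative by (2). So the image of $\Phi^{-1}\Theta\Phi=AX^{-a}A^{-1}$ is $X^{-a}$, which is the first assertion. The second follows in the same way from $\Psi^{-1}W$ and $-\ell$. ∎

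**Proposition 3.** *For each $a$ there is a unique series $X[a]$, pointed at $a$, satisfying (H) and (G). It lies in $\mathcal U$. Moreover,*
$$X[a]=H^{-a}\ \text{ if }a_1\le0,\qquad X[a]=G^{-a}\ \text{ if }a_2\le0.\tag{6}$$

*Proof.* Uniqueness holds because at least one branch of (1) applies at each $(p,q)\ne(0,0)$.

Suppose $a_1\le0$. Then $H^{-a}$ satisfies (H). Its exponents have $i\ge0$, where $X^m=G^m$, so it lies in $\mathcal U$. Exponents other than $-a$ occur only if $a_2>0$. They have the form $-a+(bk,0)$ with $k>0$, where $\ell=-a_2bk<0$. So (G) holds too. The case $a_2\le0$ is symmetric.

Now suppose $a_1,a_2>0$. Define a series $Y$ pointed at $a$ by using the first branch of (1) where $\ell\le0$ and the second where $\ell>0$. Its coefficients lie in $R$, and it satisfies (H). To obtain (G), we must show that $g_m(Y)=0$ when $\ell(m)=0$ and $m\ne-a$. Such an $m$ is proportional to $a$, so $m\ge0$ or $m\le0$.

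- If $m\ge0$, then (5) gives $g_m=y_m=h_m=0$.
- On the quadrant $m\le0$, (3) shows that $h_m(\Theta)$ and $g_m(\Theta)$ are the coefficients of $X^m$ in $\Phi^{-1}\Theta\Phi$ and $\Psi^{-1}\Theta\Psi$. By Lemma 2, $\Theta$ satisfies both (H) and (G) on this quadrant. The recurrences at $m$ involve only exponents $\le m$, so $Y$ and $\Theta$ agree on the quadrant. Hence $Y$ satisfies (G) there.

It remains to check finiteness. For $m\ge0$ we have $y_m=h_m=g_m$, and this vanishes by (H) or (G). So $Y$ is supported on finitely many rows $j<0$ and columns $i<0$. Each row meets $-a+\Lambda$ in finitely many points with $\ell>0$. By (H), each row of $Y$ is therefore a finite $R$-combination of the $H^m$. By (G), each column is likewise a finite $R$-combination of the $G^m$. Hence $Y$ has finite support and all three expansions are finite. Lemma 1 gives $Y\in\mathcal U$. ∎

The elements (6) are exactly the cluster monomials of the clusters $(X_0,X_1)$, $(X_1,X_2)$ and $(X_2,X_3)$. In particular $X_0,\dots,X_3\in\mathcal U$.

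## 4. The basis property

**Lemma 4.** *For each $a\in\mathbb Z_{>0}^2$, let $Z_a\in\mathcal U$ have the form $X^{-a}+\sum_{m>-a}z_mX^m$. Then the $Z_a$ and the elements (6) together form an $R$-basis of $\mathcal U$.*

*Proof.* The elements have distinct least exponents, so they are linearly independent.

Let $Y\in\mathcal U$ be supported in $m\ge(-N,-N)$. Run through the finitely many $m=(i,j)$ with $-N\le i,j<0$ in order of increasing $i+j$. At each step, subtract a multiple of $Z_{-m}$ to cancel the coefficient of $X^m$. The remainder lies in $\mathcal U$ and has no term with both $i<0$ and $j<0$.

By Lemma 1 and (5), its rows $j<0$ are finite combinations of the $H^{(i,j)}$ with $i\ge0$. Its columns $i<0$ are finite combinations of the $G^{(i,j)}$ with $j\ge0$. Its other terms are multiples of $X^m$ with $m\ge0$. All these elements are among (6). ∎

Taking $Z_a=X[a]$ shows that the $X[a]$, $a\in\mathbb Z^2$, form a basis of $\mathcal U$.

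Let $\sigma$ be the ring automorphism of $\mathcal F$ that extends the isomorphism $\mathcal T_1\to\mathcal T_0$ given by $v\mapsto v^{-1}$, $X_1\mapsto X_1$, $X_2\mapsto X_0$. The two forms of the exchange relation give $\sigma X_n=X_{2-n}$ for all $n$. Hence $\sigma^2=1$ and
$$\sigma X^{(i,j)}=X_0^{(j,i)},\qquad\sigma H^{(i,j)}=H^{(i,-j)}.\tag{7}$$

**Corollary 5.** *$\mathcal U=\mathcal A$, and this ring is preserved by $\sigma$.*

*Proof.* In Lemma 4, take $Z_a$ to be $X_3^{a_1}X_0^{a_2}$ times the appropriate power of $v$. This shows that $X_0,\dots,X_3$ generate $\mathcal U$. The exchange relations give
$$X_1\,(v^cX_3X_0^c-X_{-1})=X_2^cX_0^c-1=\prod_{r=1}^c\bigl(1+v^{b(2r-1)}X_1^b\bigr)-1\in X_1R[X_1].$$
So $\sigma X_3=X_{-1}\in\mathcal U$. Thus $\sigma\mathcal U\subseteq\mathcal U$, and equality holds since $\sigma^2=1$.

In other words, $X_{-1},\dots,X_2$ generate the same algebra as $X_0,\dots,X_3$. Since any cluster can serve as the initial one, all sets of four consecutive cluster variables generate the same algebra. That algebra is $\mathcal A$. ∎

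This proves the existence and uniqueness statement of the Theorem, and part (a).

## 5. Changing the cluster

For $a_1>0$ put $a_2'=ca_1-a_2$. We first restate (G) as a bound on the support.

**Lemma 6.** *Let $a_1>0$, and let $Y\in\mathcal A$ be pointed at $a$. Then (G) holds if and only if every $(i,j)\ne(-a_1,a_2')$ with $y_{ij}\ne0$ satisfies*
$$a_1j<\max(a_2i,\,-a_2'i).\tag{8}$$

*Proof.* In a nonzero column $i$, condition (G) bounds the largest $j$ with $g_{ij}\ne0$. The bound is $a_1j<a_2i$ if $i>-a_1$, and $j\le-a_2$ if $i=-a_1$. By (4), the largest $j$ with $y_{ij}\ne0$ is greater by exactly $c[-i]_+$. Finally, $a_2i+ca_1[-i]_+=\max(a_2i,-a_2'i)$. ∎

**Proposition 7.** *For all $a$, we have $\sigma X[a_1,a_2]=X[a_1,\;c[a_1]_+-a_2]$.*

*Proof.* For $a_1\le0$ this follows from (6) and (7). Let $a_1>0$ and $a'=(a_1,a_2')$. The claim is symmetric in $a$ and $a'$, because $\sigma^2=1$. Since $a_2+a_2'>0$, we may assume $a_2'>0$.

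Put $Y=X[a]$ and $Y'=\sigma Y\in\mathcal A$. By (7),
$$h_{ij}(Y')=\overline{h_{i,-j}(Y)}.$$
We show that $Y'$ is pointed at $a'$ and satisfies (H) and (G) for $a'$.

*The column $i=-a_1$.* Neither $Y$ nor $Y'$ has terms further left, so the $X$- and $H$-coefficients agree on this column. By (G), this column of $Y$ is
$$G^{-a}=\sum_{k=0}^{a_1}{a_1\brack k}_{v^c}X^{(-a_1,\,-a_2+ck)}.$$
Negating $j$ and replacing $k$ by $a_1-k$ shows that this column of $Y'$ is $G^{-a'}$, as required.

*The columns $i>-a_1$.* Here the $H$-support of $Y$ lies in a triangle:
$$h_{ij}(Y)\ne0\ \Longrightarrow\ a_2i<a_1j<-a_2'i.$$
The left inequality is (H). If $j\ge0$, then $y_{ij}=h_{ij}$, and the right inequality follows from the left one and (8). If $j<0$, then $a_2\ge-j>0$, so the left inequality forces $i<0$, and $a_1j<0<-a_2'i$.

Reflecting the triangle gives
$$h_{ij}(Y')\ne0\ \Longrightarrow\ a_2'i<a_1j<-a_2i.\tag{9}$$
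The left inequality is (H) for $a'$. It also gives $j>-a_2'$. Since $a_2\equiv-a_2'\pmod c$, it follows that $Y'$ is pointed at $a'$.

By Lemma 6, it remains to show that $y_{ij}(Y')\ne0$ and $i>-a_1$ imply
$$a_1j<\max(a_2'i,\,-a_2i).$$
If $j\ge0$, then $y_{ij}(Y')=h_{ij}(Y')$ and (9) applies. If $j<0$ and $a_2\ge0$, the maximum is nonnegative and the claim is clear. If $a_2<0$, note that every nonzero row of $Y'$ has $j\le a_2$, so $a_1j\le a_1a_2<-a_2i$. ∎

## 6. Proof of (b)–(e)

**(b)** The binomial coefficients in (1) are bar-invariant. Hence so are all $e(p,q)$, and so is $X[a]$.

Let $\mathcal B_n$ be the greedy basis built from the initial cluster $(X_n,X_{n+1})$. By (7),
$$\sigma X[a]=\sum e(p,q)\,X_0^{(cq-a_2,\;bp-a_1)}.$$
The recurrence (1) is symmetric under $(b,a_1,p)\leftrightarrow(c,a_2,q)$, so this is the element of $\mathcal B_0$ indexed by $(a_2,a_1)$. Thus $\mathcal B_0=\sigma\mathcal B_1$, which equals $\mathcal B_1$ by Proposition 7. Since any cluster can serve as the initial one, $\mathcal B_{n-1}=\mathcal B_n$ for all $n$.

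**(c)** By (6), $\mathcal B_n$ contains the cluster monomials of $(X_n,X_{n+1})$. Now apply (b).

**(d)** Suppose $X[a]=Y+Z$ with $Y$ and $Z$ universally positive. Their coefficients at $X^{-a}$ lie in $\mathbb Z_{\ge0}[v^{\pm1}]$ and sum to $1$. So one of them, say that of $Z$, is zero. Let $m$ be a minimal exponent in the support of $Z$. Then $m\ne-a$, and (5) gives
$$h_m(Z)=g_m(Z)=y_m(Z)\ne0.$$
By Lemma 1, all $H$- and $G$-coefficients of $Y$ and $Z$ lie in $\mathbb Z_{\ge0}[v^{\pm1}]$. So $h_m(X[a])$ and $g_m(X[a])$ are both nonzero. This contradicts (H) or (G).

**(e)** At $v=1$, (1) becomes the recurrence that defines the commutative greedy element [9, Theorem 3].

The Theorem is proved. ∎

## 7. The support characterization

The axiomatic description in [9, Theorem 8] also follows.

**Corollary 8.** *Let $a_1,a_2>0$ and $Q=ca_1^2-bca_1a_2+ba_2^2\le0$. Then $X[a]$ is the only element $\sum e(p,q)X^{(bp-a_1,cq-a_2)}$ of $\mathcal T_1$, pointed at $a$, with the following two properties.*

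1. *For all $q$, $P_{[a_2-cq]_+,v^b}(t)$ divides $\sum_pe(p,q)t^p$. For all $p$, $P_{[a_1-bp]_+,v^c}(t)$ divides $\sum_qe(p,q)t^q$.*
2. *If $e(p,q)\ne0$ and $(p,q)\ne(0,a_1),(a_2,0)$, then*
$$q+\Bigl(b-\frac{ba_2}{ca_1}\Bigr)p<a_1\quad\text{or}\quad p+\Bigl(c-\frac{ca_1}{ba_2}\Bigr)q<a_2.$$

*Proof.* By Lemma 1 and (4), property 1 says that the element lies in $\mathcal U=\mathcal A$.

At the exponent $(i,j)=(bp-a_1,cq-a_2)$, put $\alpha=\ell+ca_1i$ and $\beta=-\ell+ba_2j$. The two inequalities in property 2 are $\alpha<0$ and $\beta<0$. By Lemma 6 and its analogue for rows, (G) and (H) together say that, on the support minus the two exceptional points,
$$\ell\ge0\Rightarrow\alpha<0\qquad\text{and}\qquad\ell\le0\Rightarrow\beta<0.$$
These conditions imply that $\alpha<0$ or $\beta<0$. The converse follows from the identity $ba_2^2\alpha-ca_1^2\beta=Q\ell$ and from $Q\le0$. ∎
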